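\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\X{{\mathbb X}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\sH{{\mathsf H}}
\def\sK{{\mathsf K}}
\def\sa{{\mathsf a}}
\def\sbb{{\mathsf b}}
\def\sm{{\mathsf m}}
\def\sn{{\mathsf n}}
\def\bt{{\mathbf t}}
\def\bU{{\mathbf U}}
\def\eps{{\varepsilon}}
\def\ua{{\uparrow}}
\def\da{{\downarrow}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\begin{center}\Large\bf
A Short Proof of Zero-Temperature Analyticity\\
for the Half-Filled Hubbard Model with Flux $\pi$
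\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quotation}
\small {\bf Abstract.}
Kashima proved that the free energy density of the half-filled Hubbard
model on a square lattice with flux $\pi$ per plaquette converges, in
the infinite-volume, zero-temperature limit, to an analytic function of
the coupling constants. We give a short, self-contained proof of this
theorem, with the same dependence of the domain of analyticity on the
hopping amplitudes. The multi-scale integration is asked to show only
that the partition function has no zeros. It runs with a fixed
decomposition of the free covariance, which is never renormalized, and
besides translations it uses one symmetry, the inversion of space-time.
Each integration step is controlled by a contracting substitution in the
Grassmann algebra, so that no tree expansion is needed.
\end{quotation}

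\tableofcontents

\section{Introduction}\label{sec_intro}

\subsection{Introduction}
At positive temperature the perturbation series of a weakly interacting
lattice fermion system converges uniformly in the volume. The radius of
convergence given by a single Grassmann integration is inversely
proportional to the $L^1$-norm of the free covariance, and in a gapless
system this norm diverges as the temperature goes to zero. When the
Fermi surface consists of conical points, the loss can sometimes be
avoided by integrating scale by scale. Giuliani and Mastropietro
\cite{GM} achieved this for the half-filled Hubbard model on the
honeycomb lattice, and the lectures \cite{G} give a self-contained
account of their argument. Kashima \cite{K1} treated the square lattice
with flux $\pi$ per plaquette. In \cite{K2} he extended the result to
higher dimensions and more general interactions, relying on the lemmas
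of \cite{K1}.

Our purpose is to prove the main theorem of \cite{K1} by a much shorter
argument. The works just mentioned are the closest ones known to us, and
they share a plan. A single integration is estimated by a tree formula
and Gram's inequality. The large Matsubara frequencies are removed by
one multi-scale integration and the infrared region by another. At each
infrared step the quadratic part of the effective interaction is moved
into the covariance. A list of symmetries shows that the new covariance
is singular at the same points as the old one, and its bounds are then
proved afresh. Finally the contributions to the free energy are summed,
and their limits are studied. In \cite{K1} this last task includes a
comparison of the whole construction at two temperatures.

The present proof departs from this plan in four ways.
\begin{enumerate}[(i)]
\item The covariance is never modified. The quadratic term $Q_j$ stays
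in the interaction, and we estimate only its product $Q_jC_j$ with the
$j$-th piece of the free covariance. This product satisfies a closed
linear equation, \eqref{eq_closed} below.
\item There is no tree formula. Interacting expectations are invariant
under a substitution of Grassmann variables, and the substitution
contracts a weighted $\ell^1$-norm (Section \ref{sec_general}).
\item The time discretization is exactly odd under the inversion of
space-time. This symmetry and the translations are all that we use. All
the large frequencies are integrated in one step, which is treated like
the others.
\item The integration has only to show that the partition function does
not vanish. The bounds on the free energy and both limits then follow
from function theory.
\end{enumerate}

Several ingredients are borrowed. The power counting, and the principle
that symmetry forbids a mass term, are those of \cite{GM} and \cite{K1}.
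That a chain of two-legged insertions involves only neighboring scales
is familiar from perturbative renormalization; see for instance
\cite{FT}. The identity behind (ii) is a form of the representation of
Feldman, Kn\"orrer and Trubowitz \cite{FKT1}, \cite{FKT2}. We write
their operator as a substitution, which makes its estimation immediate.
Fixed point arguments for Grassmann fields also occur in \cite{ABDG}.
Other proofs of single-scale bounds can be found in \cite{SW},
\cite{KMS} and, very recently, \cite{OS}. Pedra and Salmhofer \cite{PS}
showed that the large frequencies need no multi-scale analysis, and the
use of H\"older's inequality for this purpose is due to Bru and de
Siqueira Pedra \cite{BP}. Our time discretization is a variant of the
one in \cite{S}, and our gauge is that of staggered fermions \cite{Su}.
Step (iv) is the classical argument of Yang and Lee \cite{YL}.

No lemma of \cite{K1} or \cite{K2} is used. We take for granted only
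textbook facts: Wick's rule, the inequalities of Gram and H\"older, and
the theorems of Hurwitz, Borel--Carath\'eodory and Montel. The proof
remains a multi-scale one. It does not address correlation functions,
and its compactness argument gives no rate of convergence for complex
couplings. Neither is part of the theorem.

Section \ref{sec_formulation} expresses the partition function as a
limit of finite-dimensional Grassmann integrals. Section
\ref{sec_general} estimates one integration with an arbitrary
covariance. Section \ref{sec_multi} iterates this estimate under four
assumptions on the covariances. Section \ref{sec_model} verifies the
assumptions for the model and proves the theorems. Appendix
\ref{app_real} recalls why the limits exist for real couplings.

\subsection{The model and the main results}
Let $L\in\N$, $e_1=(1,0)$ and $e_2=(0,1)$. For $x\in(\Z/2L\Z)^2$ and
$\sigma\in\{\ua,\da\}$ let $\sa_{x\sigma}$ be the annihilation operator
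on the fermionic Fock space, and put
$\sn_{x\sigma}:=\sa_{x\sigma}^*\sa_{x\sigma}$. Fix
$\bt=(t_{h,e},t_{h,o},t_{v,e},t_{v,o})\in\R_{>0}^4$. We let $t_1(x)$ be
$t_{h,e}$ or $t_{h,o}$ according as $x_2$ is even or odd, and $t_2(x)$
be $t_{v,e}$ or $t_{v,o}$ according as $x_1$ is even or odd. Given
$\bU=(U_{e,e},U_{o,e},U_{e,o},U_{o,o})\in\C^4$, let $U(x)$ be the
component selected by the parities of $x_1,x_2$.

The phase $\theta:\Z^2\times\Z^2\to\R/2\pi\Z$ is antisymmetric and
$2L$-periodic in each coordinate. We assume that its sum around every
unit square is $\pi$, and that its sum along every horizontal or
vertical segment of length $2L$ is $0$. The Hamiltonian is
\begin{align*}
\sH_0&:=\sum_{x,\sigma}\sum_{j=1}^2t_j(x)\big(e^{i\theta(x,x+e_j)}
\sa_{x\sigma}^*\sa_{x+e_j,\sigma}+\text{h.c.}\big),\\
\sH&:=\sH_0+\sum_xU(x)\Big(\sn_{x\ua}\sn_{x\da}
-\frac12(\sn_{x\ua}+\sn_{x\da})\Big).
\end{align*}
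Let $t_{max}$ be the largest component of $\bt$, and set
\begin{align*}
&q_{\bt}:=\min\Big\{\frac{t_{h,o}}{t_{h,e}},\frac{t_{h,e}}{t_{h,o}},
\frac{t_{v,o}}{t_{v,e}},\frac{t_{v,e}}{t_{v,o}}\Big\},\qquad
f_{\bt}:=\frac{\min\{t_{h,e}t_{h,o},t_{v,e}t_{v,o}\}}{t_{max}^{3/2}}\,
q_{\bt},\\
&D_{\bt}(c):=\{z\in\C\ |\ |z|<cf_{\bt}^2\}.
\end{align*}
The following is \cite[Theorem 1.1]{K1}.

\begin{theorem}\label{thm_main}
There is an absolute constant $c>0$ with the following properties.
\begin{enumerate}
\item For all $\beta>0$ and $L\ge t_{max}\beta$ there is a function
$F_{\beta,L}$, continuous on $\overline{D_{\bt}(c)}^4$ and analytic in
$D_{\bt}(c)^4$, such that
$$
F_{\beta,L}(\bU)=-\frac1{\beta(2L)^2}\log\Tr e^{-\beta\sH},\quad
(\forall\bU\in\overline{D_{\bt}(c)}^4\cap\R^4).
$$
\item For every $\beta>0$, as $L\to\infty$, $F_{\beta,L}$ converges to a
function $F_\beta$ uniformly on $\overline{D_{\bt}(c)}^4$.
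\item As $\beta\to\infty$ in $\R_{>0}$, $F_\beta$ converges to a
function $F$ uniformly on $\overline{D_{\bt}(c)}^4$.
\end{enumerate}
\end{theorem}

In particular $F_\beta$ and $F$ are analytic in $D_{\bt}(c)^4$. We
deduce Theorem \ref{thm_main} from the next statement.

\begin{theorem}\label{thm_zero}
There is an absolute constant $c_*>0$ such that $\Tr e^{-\beta\sH}\neq0$
whenever $\beta>0$, $L\ge t_{max}\beta$ and $\bU\in D_{\bt}(c_*)^4$.
\end{theorem}

\begin{remark}
Suppose that $t_{h,e}=t_{h,o}$, $t_{v,e}=t_{v,o}$, the four couplings
are equal and real, and $L$ is odd. Then $\theta$ minimizes the free
energy among all phases, by Lieb's theorem \cite{L}. Hence the corollary
drawn in \cite{K1} for the flux phase problem follows as well.
\end{remark}

\begin{remark}\label{rem_scaling}
The quantity $f_{\bt}^2$ is homogeneous of degree one in $\bt$. Replacing
$(\bt,\bU,\beta)$ by $(\bt/t_{max},\bU/t_{max},t_{max}\beta)$, we may
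therefore assume in Theorem \ref{thm_zero} that $t_{max}=1$. We do so
until that theorem is proved, and we write $f:=f_{\bt}$. Then $f\le1$.
\end{remark}

\section{Formulation}\label{sec_formulation}

In this section we choose a gauge, introduce the free covariance, and
pass to a Grassmann integral.

\subsection{The gauge and the space-time lattice}\label{subsec_gauge}
The difference of two admissible phases sums to zero around every unit
square. On nearest neighbors it is thus the gradient of a function
$g:\Z^2\to\R/2\pi\Z$, and the condition on the long segments says that
$g$ is $2L$-periodic. Multiplying $\sa_{x\sigma}$ by $e^{ig(x)}$ shows
that $\Tr e^{-\beta\sH}$ does not depend on the choice of $\theta$. We
take
\begin{equation}\label{eq_gauge}
e^{i\theta(x,x+e_1)}=1,\qquad e^{i\theta(x,x+e_2)}=(-1)^{x_1}.
\end{equation}
For $x\in\Z^2$ put $\sbb_{x\sigma}:=i^{-x_1-x_2}\sa_{x\sigma}$, so that
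$\sbb_{x+2Le_j,\sigma}=(-1)^L\sbb_{x\sigma}$. In these variables $\sH_0$
is the second quantization of
$$
E:=it_1(x)(T_{e_1}-T_{-e_1})+i(-1)^{x_1}t_2(x)(T_{e_2}-T_{-e_2}),
$$
where $T_r$ is the translation $(T_ru)(x)=u(x+r)$.

Take $n\in\N$ with $\eps:=\beta/n\le1/4$. Let $\X:=\eps\Z\times\Z^2$ and
$\X_e:=\eps\Z\times(2\Z)^2$. Points of $\X$ are written $X=(\tau,x)$,
$Y=(\tau',y)$, and $e_0$ is the unit vector in the time direction. Let
$\cF$ be the space of functions $u:\X\to\C$ with
$$
u(X+\beta e_0)=-u(X),\qquad u(X+2Le_j)=(-1)^Lu(X),\quad(j=1,2).
$$
We call the integer combinations of $\beta e_0,2Le_1,2Le_2$
\emph{periods}, and we let $d$ be the Euclidean distance on $\X$ modulo
periods. An element of $\cF$ is determined by its values on
$$
\Lambda:=\{0,\eps,\dots,\beta-\eps\}\times\{0,1,\dots,2L-1\}^2,
$$
so operators on $\cF$ are matrices indexed by $\Lambda$. The
translations $T_r$ $(r\in\X)$ and the inversion $(Ju)(X):=u(-X)$ are
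signed permutation matrices, with $T_r^t=T_{-r}=JT_rJ$ and $J^t=J$.

We also use the index set $I:=\Lambda\times\{1,2,3,4\}$. The function
$d$ is extended to $I$ by ignoring the second component, and a matrix
$K$ on $\Lambda$ is identified with $K\otimes1$ on $I$. A matrix $K$ on
$\Lambda$ or $I$ is called
\begin{itemize}
\item \emph{invariant} if $KT_r=T_rK$ for all $r\in\X_e$;
\item \emph{odd} if it is invariant and $JKJ=-K$.
\end{itemize}
A product of three odd matrices is odd. The matrix $E$ is odd, Hermitian
and antisymmetric.

\subsection{The full covariance}
Let $B:=T_{-\eps e_0}e^{-\eps E}$. Since $B^n=-e^{-\beta E}$, the matrix
$1-B$ is invertible, with inverse
$\sum_{m=0}^{n-1}B^m(1+e^{-\beta E})^{-1}$. Its block at the times
$\tau,\tau'$ is
\begin{equation}\label{eq_green}
(1-B)^{-1}(\tau,\tau')=
\frac{1_{\tau\ge\tau'}e^{-(\tau-\tau')E}
-1_{\tau<\tau'}e^{-(\tau-\tau'+\beta)E}}{1+e^{-\beta E}}.
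\end{equation}
We define
$$
C:=\eps\Big((1-B)^{-1}-\frac12\Big)=\frac{\eps}{2}\cdot\frac{1+B}{1-B}.
$$
Both $B^t$ and $JBJ$ are equal to $B^{-1}$, and replacing $B$ by
$B^{-1}$ changes the sign of $C$. Hence \emph{$C$ is antisymmetric and
odd}.

\subsection{The Grassmann integral formulation}
A \emph{field} is a family $\psi=(\psi_p)_{p\in I}$ of Grassmann
generators. We order $I$ and write $\psi_A$ for the ordered product over
$A\subset I$. The left derivative is denoted by $\partial_p$. The
Gaussian integral with an antisymmetric covariance $G$ is defined by
$\int\xi_A\,d\mu_G(\xi):=\Pf G_A$, where $G_A$ is the principal
submatrix and the Pfaffian of odd order is $0$. It has the following
standard properties (see \cite[Chapter I]{FKT2}). The integral of a
product of linear forms in $\xi$ is the Pfaffian of their covariances.
The sum of independent fields with covariances $G,G'$ has covariance
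$G+G'$. For every polynomial $P$,
\begin{equation}\label{eq_parts}
\int\xi_pP\,d\mu_G(\xi)=\sum_qG(p,q)\int
\frac{\partial P}{\partial\xi_q}\,d\mu_G(\xi).
\end{equation}

We call $\kappa>0$ a \emph{moment bound} of $G$ if
$|\Pf G_A|\le\kappa^{|A|}$ for all $A\subset I$. Since
$(\Pf G_A)^2=\det G_A$, a matrix on $\Lambda$ has this property as soon
as its principal minors of order $m$ have modulus at most $\kappa^{2m}$.
If $\kappa,\kappa'$ are moment bounds of $G,G'$, then $\kappa+\kappa'$
is one of $G\pm G'$, as we see by expanding $(\xi+\xi')_A$.

Set $\sH':=\sH+\frac14\sum_xU(x)$ and
$$
V_0(\psi):=-\frac1\eps\sum_{X\in\Lambda}U(x)\,
\psi_{X,1}\psi_{X,2}\psi_{X,3}\psi_{X,4}.
$$

\begin{lemma}\label{lem_formulation}
The covariance $C$ has the moment bound $\sqrt\eps$. Moreover, locally
uniformly in $\bU\in\C^4$,
$$
\lim_{n\to\infty}\int e^{V_0(\xi)}d\mu_C(\xi)
=\frac{\Tr e^{-\beta\sH'}}{\Tr e^{-\beta\sH_0}}.
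$$
\end{lemma}

\begin{proof}
Let $\sK$ be the second quantization of $E$ for a single spin species,
with annihilation operators $\sbb_x$. For $A\subset\Lambda$ put
$$
\sm_l:=\prod_{x:\,(l\eps,x)\in A}\Big(\sbb_x\sbb_x^*-\frac12\Big),
\qquad
\langle A\rangle:=\frac{\Tr(e^{-\eps\sK}\sm_{n-1}\cdots
e^{-\eps\sK}\sm_1e^{-\eps\sK}\sm_0)}{\Tr e^{-\beta\sK}}.
$$
The time-ordered two-point function of $\sbb$ and $\sbb^*$, with $\sbb$
on the left at equal times, is \eqref{eq_green}. Without the terms
$-\frac12$, Wick's rule would therefore give
$\langle A\rangle=\det((1-B)^{-1})_A$. Restoring these terms subtracts
$\frac12$ from the diagonal, so
$$
\det C_A=\eps^{|A|}\langle A\rangle.
$$
We have $\|\sm_l\|\le1$, and the Schatten $n$-norm of $e^{-\eps\sK}$ is
$(\Tr e^{-\beta\sK})^{1/n}$. H\"older's inequality gives
$|\langle A\rangle|\le1$, which proves the first claim.

Sorting $\prod_{X\in A}\xi_{X,1}\xi_{X,2}\xi_{X,3}\xi_{X,4}$ by the
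second index takes $6\binom{|A|}2$ transpositions. Its integral is thus
$(\Pf C_A)^4=(\det C_A)^2$, and
\begin{align*}
\int e^{V_0}d\mu_C&=\sum_{A\subset\Lambda}\langle A\rangle^2
\prod_{X\in A}(-\eps U(x))\\
&=\frac{\Tr\big[\big(e^{-\eps\sH_0}\prod_x\big(1-\eps U(x)
(\frac12-\sn_{x\ua})(\frac12-\sn_{x\da})\big)\big)^n\big]}
{\Tr e^{-\beta\sH_0}}.
\end{align*}
For the second equality, expand the products and factor the trace over
the two spins. For fixed $L$ the operator raised to the power $n$ is
$1-\eps\sH'+O(\eps^2)$, locally uniformly in $\bU$. The limit follows.
\end{proof}

\section{General estimation}\label{sec_general}

Here we estimate one Gaussian integration. The covariance $G$ is an
arbitrary antisymmetric matrix on $I$, and $V$ is an even polynomial
without constant term.

Let $\ell>0$. For $p\in I$ and $A\subset I$ put
$w_p(A):=1+\max_{q\in A}d(p,q)/\ell$, with $w_p(\emptyset):=1$. For a
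matrix $K$ and a polynomial $W=\sum_AW_A\psi_A$ define
\begin{align*}
\|K\|_\ell&:=\max_p\sum_q\Big(1+\frac{d(p,q)}{\ell}\Big)|K(p,q)|,\\
\|W\|_{\kappa,\ell}&:=\max_p\sum_{A\ni p}\kappa^{|A|-2}w_p(A)|W_A|.
\end{align*}
The matrix norm is submultiplicative and non-increasing in $\ell$. We
say that $W$ is \emph{of order four} if it is even and has no term of
degree less than four. In that case
\begin{equation}\label{eq_irrelevant}
\|W\|_{s\kappa,\ell'}\le s^2\|W\|_{\kappa,\ell},\qquad
(0<s\le1,\ \ell'\ge\ell).
\end{equation}

\subsection{A substitution formula}
Besides $\psi$ and $\xi$ we introduce two fields $\eta,\zeta$. Let
$\int\cdot\,d\nu$ be the Gaussian integral over $(\eta,\zeta)$ with the
covariance
$\left(\begin{smallmatrix}G&G\\G&0\end{smallmatrix}\right)$. Define the
odd polynomials
$$
\Delta_q:=\int_0^1(\partial_qV)(\psi+\xi+s\zeta)\,ds,\qquad
\gamma_p:=\sum_qG(p,q)\Delta_q.
$$
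They do not contain $\eta$. For a polynomial $P(\psi,\xi)$ set
$$
(\cS P)(\psi,\xi):=\int P(\psi,\eta+\gamma)\,d\nu.
$$

\begin{lemma}\label{lem_substitution}
For every polynomial $P(\psi,\xi)$,
$$
\int e^{V(\psi+\xi)}\,\cS P\,d\mu_G(\xi)
=\int e^{V(\psi+\xi)}\,P\,d\mu_G(\xi).
$$
\end{lemma}

\begin{proof}
Put $\Delta:=\sum_q\zeta_q\Delta_q=V(\psi+\xi+\zeta)-V(\psi+\xi)$ and
$P_s:=e^{s\Delta}P(\psi,\eta+(1-s)\gamma)$. Then
$$
\frac{dP_s}{ds}=\sum_q\zeta_q\Delta_qP_s
-\sum_p\gamma_p\frac{\partial P_s}{\partial\eta_p}.
$$
Under $d\nu$ the field $\zeta$ contracts only with $\eta$. Since
$\Delta_q$ is odd and $G$ is antisymmetric, \eqref{eq_parts} gives
$$
\sum_q\int\zeta_q\Delta_qP_s\,d\nu
=-\sum_{p,q}G(q,p)\int\Delta_q\frac{\partial P_s}{\partial\eta_p}\,d\nu
=\sum_p\int\gamma_p\frac{\partial P_s}{\partial\eta_p}\,d\nu.
$$
So $\int P_s\,d\nu$ does not depend on $s$. Comparing $s=0$ with $s=1$,
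we get
$$
e^{V(\psi+\xi)}\cS P=\int e^{V(\psi+\xi+\zeta)}P(\psi,\eta)\,d\nu.
$$
Now integrate over $\xi$. The pair $(\xi+\zeta,\eta)$ has the covariance
$\left(\begin{smallmatrix}G&G\\G&G\end{smallmatrix}\right)$, which is
also that of $(\xi,\xi)$. The claim follows.
\end{proof}

\subsection{Estimation of a single-scale integration}
For an antisymmetric matrix $Q$ we write
$\psi Q\psi:=\sum_{p,q}Q(p,q)\psi_p\psi_q$.

\begin{proposition}\label{prop_step}
Let $\kappa$ be a moment bound of $G$. Let $V=\frac12\psi Q\psi+W$ with
$W$ of order four, and assume that
\begin{equation}\label{eq_small}
\|GQ\|_\ell+\|G\|_\ell\|W\|_{6\kappa,\ell}\le\frac16,\qquad
\|QG\|_\ell\le\frac12.
\end{equation}
Then
$$
\int e^{V(\psi+\xi)}d\mu_G(\xi)=z\,e^{V'(\psi)},\qquad
V'=\frac12\psi Q'\psi+W',
$$
where $z\in\C\setminus\{0\}$, $Q'$ is antisymmetric, $W'$ is of order
four, and
$$
\|Q'-Q-QGQ'\|_\ell\le4\|W\|_{6\kappa,\ell},\qquad
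\|W'\|_{\kappa,\ell}\le8\|W\|_{6\kappa,\ell}.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: norms.} Give the generators of $\psi,\eta,\zeta,\xi$ the
weights $\kappa,\kappa,2\kappa,3\kappa$ respectively. For $o\in I$,
define the norm $|\cdot|_o$ of a monomial to be the product of the
weights of its generators times $w_o(A)$, where $A$ is the set of
indices occurring in it. Extend $|\cdot|_o$ to polynomials as an
$\ell^1$-norm. The triangle inequality for $d$ gives
\begin{equation}\label{eq_weights}
|P|_o\le\Big(1+\frac{d(o,p)}\ell\Big)|P|_p,\qquad
\Big|\psi_A\prod_{q\in A'}P_q\Big|_o\le
\kappa^{|A|}w_o(A\cup A')\prod_{q\in A'}|P_q|_q
\end{equation}
for any polynomials $P,P_q$.

We can realize $\zeta$ as $\eta+\eta'$, where $\eta,\eta'$ are
independent with covariances $G,-G$. Hence
$|\int\eta_A\zeta_{A'}d\nu|\le\kappa^{|A|}(2\kappa)^{|A'|}$. It follows
that $\int\cdot\,d\nu$ does not increase $|\cdot|_o$.

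\emph{Step 2: contraction.} We have
$\sum_qG(p,q)\partial_qV=(GQ\psi)_p+\sum_qG(p,q)\partial_qW$, and the
weights of $\psi,\xi,\zeta$ add up to $6\kappa$. By \eqref{eq_weights}
and \eqref{eq_small},
$$
|\gamma_p|_p\le6\kappa\big(\|GQ\|_\ell
+\|G\|_\ell\|W\|_{6\kappa,\ell}\big)\le\kappa.
$$
Thus $\cS$ replaces the generator $\xi_p$, of weight $3\kappa$, by a
polynomial with $|\eta_p+\gamma_p|_p\le2\kappa$, and then integrates. By
Step 1,
$$
|\cS(\psi_A\xi_{A'})|_o\le(2/3)^{|A'|}|\psi_A\xi_{A'}|_o.
$$
In particular $\cS$ does not increase the norm. It fixes the polynomials
in $\psi$ alone. The part of $\cS^mP$ which contains $\xi$ therefore has
norm at most $(2/3)^m|P|_o$, and
$|\cS^{m+1}P-\cS^mP|_o\le2(2/3)^m|P|_o$. So $\cS^mP$ converges to a
polynomial $\Pi P$ in $\psi$ alone, and
\begin{equation}\label{eq_Pi}
|\Pi P|_o\le|P|_o,\qquad(\forall o\in I).
\end{equation}
Put $Z(\psi):=\int e^{V(\psi+\xi)}d\mu_G(\xi)$. Lemma
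\ref{lem_substitution} yields
\begin{equation}\label{eq_expectation}
\int e^{V(\psi+\xi)}P\,d\mu_G(\xi)=Z\cdot\Pi P.
\end{equation}
The choice $P=e^{-V(\psi+\xi)}$ shows that $Z$ is invertible. Its
constant term $z$ is then non-zero, and $V':=\log(Z/z)$ is an even
polynomial without constant term. This defines $Q'$ and $W'$.

\emph{Step 3: the output.} Differentiating $Z$, and integrating by parts
in \eqref{eq_expectation} with $P=\xi_p$, we find
$$
\partial_pV'=\Pi\big[(\partial_pV)(\psi+\xi)\big],\qquad
\Pi\xi_p=\sum_qG(p,q)\partial_qV'.
$$
Since $\partial_pV=(Q\psi)_p+\partial_pW$, these combine to
\begin{equation}\label{eq_gradient}
\partial_pV'=(Q\psi)_p+\sum_q(QG)(p,q)\,\partial_qV'
+\Pi\big[(\partial_pW)(\psi+\xi)\big].
\end{equation}
By \eqref{eq_Pi} the last term has $|\cdot|_p$-norm at most
$4\kappa\|W\|_{4\kappa,\ell}\le4\kappa\|W\|_{6\kappa,\ell}$. The part of
\eqref{eq_gradient} of degree one gives the bound on $Q'-Q-QGQ'$. For
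the part of higher degree, note that
$\max_p|\partial_pW'|_p=\kappa\|W'\|_{\kappa,\ell}$. By
\eqref{eq_weights},
$$
\|W'\|_{\kappa,\ell}\le\|QG\|_\ell\|W'\|_{\kappa,\ell}
+4\|W\|_{6\kappa,\ell},
$$
and the bound on $W'$ follows from $\|QG\|_\ell\le1/2$.
\end{proof}

\section{The multi-scale integration}\label{sec_multi}

In this section we iterate Proposition \ref{prop_step} for a given
family of covariances. Fix $M:=576$. For a matrix $K$ on $I$ let
$$
m(K):=\max_p\sum_qd(p,q)|K(p,q)|.
$$
Let $C_0,C_1,\dots$ be antisymmetric odd matrices, only finitely many of
them non-zero. We assume the following, with constants
$\kappa,\lambda>0$.
\begin{enumerate}[({C}1)]
\item $\kappa M^{-j}$ is a moment bound of $C_j$, for all $j\ge0$.
\item $\|C_j\|_{M^j}\le\lambda M^j$ for all $j\ge0$.
\item $\|KC_j\|_{M^j}\le\lambda\,m(K)$ for all odd $K$ and $j\ge1$.
\item $C_lKC_j=0$ for all invariant $K$ and $j\ge l+2$.
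\end{enumerate}
Condition (C3) says that an odd matrix acts like a derivative, gaining
the factor $M^{-j}$ over (C2).

We will use that
\begin{equation}\label{eq_transpose}
\|K^t\|_\ell\le16\|K\|_\ell\quad\text{for invariant }K.
\end{equation}
Indeed, the weighted column sums of $|K|$ are constant on each of the
$16$ orbits of $\X_e$ in $I$. These orbits have equal size, and the
total of all column sums is at most $|I|\,\|K\|_\ell$.

\begin{proposition}\label{prop_multi}
Assume {\rm(C1)--(C4)}. Let $V_0$ be a polynomial of order four which is
unchanged by $\psi\mapsto T_r\psi$ $(r\in\X_e)$ and by
$\psi\mapsto iJ\psi$. If
$v:=\|V_0\|_{6\kappa,1}\le10^{-4}/\lambda$, then
$$
\int e^{V_0(\xi)}d\mu_{C_0+C_1+\cdots}(\xi)\neq0.
$$
\end{proposition}

\begin{proof}
We construct polynomials $V_j=\frac12\psi Q_j\psi+W_j$, with $W_j$ of
order four, and numbers $z_j\ne0$ such that
\begin{align}
&\int e^{V_j(\psi+\xi)}d\mu_{C_j}(\xi)=z_je^{V_{j+1}(\psi)},
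\label{eq_flow}\\
&\|W_j\|_{6\kappa M^{-j},M^j}\le(2M)^{-j}v,\qquad
\|Q_jC_j\|_{M^j}\le\frac1{200}.\label{eq_induction}
\end{align}
Each of the matrices $g=T_r$ $(r\in\X_e)$ and $g=iJ$ satisfies
$gC_jg^t=C_j$. Hence \eqref{eq_flow} passes the symmetries of $V_0$ on
to every $V_j$. For the quadratic part this means $g^tQ_jg=Q_j$, that
is, $Q_j$ is odd.

The bounds \eqref{eq_induction} hold for $j=0$, since $Q_0=0$. Suppose
that $V_0,\dots,V_j$ have been constructed and satisfy them. As
$C_jQ_j=(Q_jC_j)^t$, we get from \eqref{eq_transpose} and (C2) that
$$
\|C_jQ_j\|_{M^j}+\|C_j\|_{M^j}\|W_j\|_{6\kappa M^{-j},M^j}
\le\frac{16}{200}+\lambda v<\frac16.
$$
So Proposition \ref{prop_step} applies with $G=C_j$, the moment bound
$\kappa M^{-j}$ and $\ell=M^j$. It gives \eqref{eq_flow}. By
\eqref{eq_irrelevant} and the choice of $M$,
$$
\|W_{j+1}\|_{6\kappa M^{-j-1},M^{j+1}}
\le\Big(\frac6M\Big)^2\cdot8\,(2M)^{-j}v=(2M)^{-j-1}v.
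$$

It remains to bound $Q_{j+1}C_{j+1}$. For $l\le j$ put
$$
R_l:=Q_{l+1}-Q_l-Q_lC_lQ_{l+1}.
$$
This matrix is odd, and Proposition \ref{prop_step} at the $l$-th step
shows that
$$
m(R_l)\le M^l\|R_l\|_{M^l}\le4\cdot2^{-l}v.
$$
Summing over $l$ gives $Q_{j+1}=\sum_{l\le j}(R_l+Q_lC_lQ_{l+1})$.
Multiply this on the right by $C_{j+1}$. By (C4) the terms
$Q_lC_lQ_{l+1}C_{j+1}$ with $l<j$ vanish, and we are left with
\begin{equation}\label{eq_closed}
(1-Q_jC_j)\,Q_{j+1}C_{j+1}=\sum_{l\le j}R_lC_{j+1}.
\end{equation}
Since $\|Q_jC_j\|_{M^{j+1}}\le1/2$, condition (C3) implies
$$
\|Q_{j+1}C_{j+1}\|_{M^{j+1}}\le2\lambda\sum_{l\le j}m(R_l)
\le16\lambda v\le\frac1{200}.
$$
This closes the induction.

Finally take $N$ such that $C_j=0$ for $j>N$. By \eqref{eq_flow} and the
addition of covariances, the integral in the statement equals
$z_0z_1\cdots z_N\neq0$.
\end{proof}

\section{The integration of the model}\label{sec_model}

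We now decompose $C$, verify (C1)--(C4), and prove the theorems. The
letter $c$ denotes absolute constants, which may change from line to
line and may depend on the fixed number $M$. The norm $\|\cdot\|$
without a subscript is the operator norm.

\subsection{The covariance in momentum space}
Let $\T:=(\R/\frac{2\pi}\eps\Z)\times(\R/2\pi\Z)^2$. We write its points
as $k=(\omega,k_1,k_2)$ with $|\omega|\le\pi/\eps$, and set
\begin{align*}
&\Lambda^*:=\{k\in\T\ |\ e^{i\beta\omega}=-1,\
e^{2iLk_1}=e^{2iLk_2}=(-1)^L\},\\
&\rho(k):=(\omega^2+f\sin^2k_1+f\sin^2k_2)^{1/2}.
\end{align*}
For $k\in\Lambda^*$, the functions $e^{ik\cdot X}u(x)$ with
$u:(\Z/2\Z)^2\to\C$ form a joint eigenspace of the $T_r$ $(r\in\X_e)$ in
$\cF$. An invariant matrix $K$ on $\Lambda$ thus acts on $u$ by a
$4\times4$ matrix $\hat K(k)$, which we call its symbol. Symbols
multiply, and
\begin{equation}\label{eq_symbol}
K(X,Y)=\frac1{|\Lambda|}\sum_{k\in\Lambda^*}e^{ik\cdot(X-Y)}
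\hat K(k)(x,y),\qquad|\Lambda|=\frac{4\beta L^2}\eps.
\end{equation}

With the parity classes ordered as $(0,0),(1,1),(1,0),(0,1)$, we have
$$
\hat E=\begin{pmatrix}0&b\\b^t&0\end{pmatrix},\qquad
b:=-2\begin{pmatrix}t_{h,e}\sin k_1&t_{v,e}\sin k_2\\
-t_{v,o}\sin k_2&t_{h,o}\sin k_1\end{pmatrix}.
$$
With $\cD(k):=i\omega+\hat E(k)$ we have $\hat B=e^{-\eps\cD}$ and
$\hat C=\frac\eps2\coth(\frac\eps2\cD)$. We use these formulas for all
$k\in\T$.

\begin{lemma}\label{lem_symbol}
The function $\hat C$ is smooth on $\{k\in\T\ |\ \rho(k)>0\}$, and there
$$
\|\partial^\alpha\hat C\|\le c\rho^{-1}(1+\rho^{-1})^{|\alpha|},\qquad
(|\alpha|\le3).
$$
\end{lemma}

\begin{proof}
We have $\det b=4(t_{h,e}t_{h,o}\sin^2k_1+t_{v,e}t_{v,o}\sin^2k_2)$ and
$\Tr b^tb\le(2/q_{\bt})\det b$. If $b\ne0$, the smaller eigenvalue of
$b^tb$ is therefore at least
$$
\frac{(\det b)^2}{\Tr b^tb}\ge\frac{q_{\bt}}2\det b
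\ge f(\sin^2k_1+\sin^2k_2).
$$
As $\hat E$ is Hermitian, $\|\cD^{-1}\|\le\rho^{-1}$. The derivatives of
$\cD$ of positive order are bounded, so $\cD^{-1}$ satisfies the claimed
estimates. Now $\hat C=\cD^{-1}g(\eps\cD)$, where
$g(z)=\frac z2\coth\frac z2$ is analytic for $|z|<2\pi$. Since
$\|\hat E\|\le4$, we have $\|\eps\cD\|\le\pi+1$. Hence $g(\eps\cD)$ and
its derivatives of order at most three are bounded by $c$.
\end{proof}

\begin{lemma}\label{lem_fourier}
Let $K$ be an invariant matrix on $\Lambda$ whose symbol is the
restriction of a smooth function $\hat K$ on $\T$. Then for $\ell\ge1$,
$$
\|K\|_\ell^2\le c\,\ell^3\sum_{|\alpha|\le3}\ell^{-2|\alpha|}
\int_\T\|\partial^\alpha\hat K\|^2dk.
$$
\end{lemma}

\begin{proof}
Expand $\hat K(k)=\sum_{r\in\X}g(r)e^{-ik\cdot r}$. By
\eqref{eq_symbol}, $K(X,Y)$ is the sum of $\pm g(r)(x,y)$ over those $r$
for which $X-Y-r$ is a period. Hence
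$\|K\|_\ell\le\sum_r(1+|r|/\ell)\|g(r)\|$, and
$$
\|K\|_\ell^2\le\sum_{r\in\X}\Big(1+\frac{|r|}\ell\Big)^{-4}\cdot
\sum_{r\in\X}\Big(1+\frac{|r|}\ell\Big)^6\|g(r)\|^2.
$$
The first factor is at most $c\ell^3/\eps$. By Parseval's identity the
second is at most
$c\,\eps\sum_{|\alpha|\le3}\ell^{-2|\alpha|}
\int_\T\|\partial^\alpha\hat K\|^2dk$.
\end{proof}

\subsection{The covariance matrices with cut-off}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$
and to $0$ on $[2,\infty)$. Set
$$
\chi_0:=1,\qquad\chi_j:=\chi(M^j\rho)\quad(j\ge1),\qquad
\varphi_j:=\chi_j-\chi_{j+1}\quad(j\ge0).
$$
These functions are smooth on $\T$, and
$|\partial^\alpha\varphi_j|\le cM^{j|\alpha|}$ for $|\alpha|\le3$. The
support of $\varphi_j$ lies in
$$
\Omega_0:=\{\rho\ge M^{-1}\},\qquad
\Omega_j:=\{M^{-j-1}\le\rho\le2M^{-j}\}\quad(j\ge1).
$$
Since $\varphi_j$ is even in $k$ and $\pi$-periodic in $k_1,k_2$, we can
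write $\varphi_j(k)=\sum_{r\in\X_e}\phi_j(r)e^{ik\cdot r}$ with
$\phi_j(-r)=\phi_j(r)$. The matrix $\Phi_j:=\sum_r\phi_j(r)T_r$ has the
symbol $\varphi_j$. It is symmetric, and it commutes with $J$ and with
every invariant matrix. Therefore
$$
C_j:=\Phi_jC
$$
is antisymmetric and odd. On $\Lambda^*$ we have $\rho\ge\pi/\beta$. So
$C_j=0$ for large $j$, and $\sum_jC_j=C$.

\begin{lemma}\label{lem_covariances}
If $L\ge\beta$, then {\rm(C1)--(C4)} hold with $\kappa^2=c\eps/f$ and
$\lambda=c/f$.
\end{lemma}

\begin{proof}
(C1): Let $j\ge1$ and $C_j\ne0$. Then $\pi/\beta\le2M^{-j}$, so
$M^j\le\beta\le L$. On $\Omega_j$ we have $|\omega|\le2M^{-j}$ and
$|\sin k_1|,|\sin k_2|\le2f^{-1/2}M^{-j}$. Hence
$$
|\Lambda^*\cap\Omega_j|\le c\beta M^{-j}(1+Lf^{-1/2}M^{-j})^2
\le c\beta L^2f^{-1}M^{-3j}.
$$
By Lemma \ref{lem_symbol},
$$
\kappa_j^2:=\frac1{|\Lambda|}\sum_{k\in\Lambda^*}\|\hat C_j(k)\|
\le c\,\eps f^{-1}M^{-2j}.
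$$
Formula \eqref{eq_symbol} writes $C_j(X,Y)$ as the inner product of
$$
k\mapsto e^{-ik\cdot X}\|\hat C_j(k)\|^{1/2}\delta_x,\qquad
k\mapsto e^{-ik\cdot Y}\|\hat C_j(k)\|^{-1/2}\hat C_j(k)\delta_y.
$$
Here $k$ runs over the points of $\Lambda^*$ with $\hat C_j(k)\neq0$,
each with weight $1/|\Lambda|$, and $\delta_x\in\C^4$ is the unit vector
of the parity class of $x$. Both functions have norm at most $\kappa_j$.
By Gram's inequality $\kappa_j$ is a moment bound of $C_j$. Finally, by
Lemma \ref{lem_formulation}, $C_0=C-\sum_{j\ge1}C_j$ has the moment
bound $\sqrt\eps+\sum_{j\ge1}\kappa_j\le c(\eps/f)^{1/2}$.

(C2): Lemma \ref{lem_symbol} and Leibniz' rule give, for all $j\ge0$,
\begin{equation}\label{eq_slice}
\|\partial^\alpha\hat C_j\|\le cM^{j|\alpha|}\rho^{-1}1_{\Omega_j},
\qquad(|\alpha|\le3).
\end{equation}
Moreover $\int_{\Omega_j}\rho^{-2}dk\le cf^{-1}M^{-j}$. For $j\ge1$ this
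holds because $\Omega_j$ has volume at most $cf^{-1}M^{-3j}$, and for
$j=0$ because $\rho\ge\max\{|\omega|,M^{-1}\}$ on $\Omega_0$. Lemma
\ref{lem_fourier} with $\ell=M^j$ yields
\begin{equation}\label{eq_decay}
\|C_j\|_{M^j}\le cf^{-1/2}M^j.
\end{equation}

(C3): We first show that for $j\ge1$ and $r\in\X$,
\begin{equation}\label{eq_difference}
\|(T_r-T_{-r})C_j\|_{M^j}\le cf^{-1}|r|.
\end{equation}
If $|r|>M^j$, then $\|T_{\pm r}\|_{M^j}\le2|r|M^{-j}$, and
\eqref{eq_difference} follows from \eqref{eq_decay}. Let $|r|\le M^j$.
The symbol of $T_r-T_{-r}$ is $2i\sin(k\cdot r)$ times a constant
permutation matrix. Writing $r=(r_0,r_1,r_2)$, we have
$$
|\sin(k\cdot r)|\le|r_0\omega|+|r_1\sin k_1|+|r_2\sin k_2|
\le f^{-1/2}|r|\rho.
$$
Consequently, on $\Omega_j$ and for every $\alpha$,
$$
|\partial^\alpha\sin(k\cdot r)|\le2f^{-1/2}|r|M^{-j}\cdot M^{j|\alpha|}.
$$
The symbol of $(T_r-T_{-r})C_j$ thus satisfies \eqref{eq_slice} with the
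extra factor $f^{-1/2}|r|M^{-j}$. The same factor then appears in
\eqref{eq_decay}, which proves \eqref{eq_difference}.

Now let $K$ be an odd matrix on $I$, and fix a row $(X,s)$. Choosing a
shortest representative $r$ of each class of $\X$ modulo periods, we can
write, for $u\in\cF^4$,
$$
(Ku)(X,s)=\sum_{r,s'}a(r,s')\,u(X+r,s'),\qquad
\sum_{r,s'}|r|\,|a(r,s')|\le m(K).
$$
The reflection about $X$ is $T_{-2X}J$. It anticommutes with $K$, since
$2X\in\X_e$, and it does not change the value of a function at $X$.
Applying the last formula to the reflection of $u$, we obtain
$$
(Ku)(X,s)=-\sum_{r,s'}a(r,s')\,u(X-r,s').
$$
Take the average of the two formulas. It shows that the row $(X,s)$ of
$KC_j$ is the combination, with coefficients $\frac12a(r,s')$, of the
rows $(X,s')$ of the matrices $(T_r-T_{-r})C_j$. So
\eqref{eq_difference} gives (C3).

(C4): If $K$ is invariant, then $C_lKC_j=CKC\,\Phi_l\Phi_j$. For
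$j\ge l+2$ the sets $\Omega_l,\Omega_j$ are disjoint, and hence
$\Phi_l\Phi_j=0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm_zero}]
By Remark \ref{rem_scaling} we may assume that $t_{max}=1$, and then
$L\ge\beta$. Let $V_0$ be the polynomial of Lemma \ref{lem_formulation}.
Each of the maps $T_r$ $(r\in\X_e)$ and $iJ$ permutes the points of
$\Lambda$ without changing $U(x)$, and multiplies the four generators at
a point by one and the same fourth root of unity. So these maps leave
$V_0$ unchanged. With $\kappa,\lambda$ from Lemma \ref{lem_covariances},
$$
\lambda\|V_0\|_{6\kappa,1}=\frac{36\lambda\kappa^2}{\eps}\max_x|U(x)|
\le cf^{-2}\max_x|U(x)|.
$$
This is at most $10^{-4}$ on $D_{\bt}(c_*)^4$ if $c_*$ is a small enough
absolute constant. By Proposition \ref{prop_multi}, the polynomials
$\bU\mapsto\int e^{V_0}d\mu_C$ have no zero in $D_{\bt}(c_*)^4$, for any
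$n\ge4\beta$. By Lemma \ref{lem_formulation} they converge locally
uniformly to a function which equals $1$ at $\bU=0$. By Hurwitz'
theorem this limit has no zero in $D_{\bt}(c_*)^4$. It differs from
$\Tr e^{-\beta\sH}$ by a non-vanishing factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\bt$ be arbitrary, $c:=c_*/2$ and $\mathcal U:=D_{\bt}(c_*)^4$.
Note that $\overline{D_{\bt}(c)}^4$ is a compact subset of $\mathcal U$.
For $L\ge t_{max}\beta$, Theorem \ref{thm_zero} allows us to define an
analytic function on the polydisc $\mathcal U$ by
$$
F_{\beta,L}:=-\frac1{\beta(2L)^2}\log\Tr e^{-\beta\sH},
$$
taking the branch which is real at $\bU=0$. The trace is positive on the
connected set $\mathcal U\cap\R^4$, so this branch is real there. This
proves (1).

On $\mathcal U$ we have $\|\sH\|\le a(2L)^2$, with $a$ depending only on
$\bt$, and the Fock space has dimension $4^{(2L)^2}$. With
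$a_\beta:=a+\beta^{-1}\log4$ it follows that
$$
\operatorname{Re}F_{\beta,L}\ge-a_\beta\ \text{ on }\mathcal U,\qquad
|F_{\beta,L}(0)|\le a_\beta.
$$
Apply the Borel--Carath\'eodory inequality to
$z\mapsto-F_{\beta,L}(z\bU)$ on the unit disc. It gives
\begin{equation}\label{eq_normal}
|F_{\beta,L}(z\bU)|\le\frac{1+3|z|}{1-|z|}\,a_\beta,\qquad
(\bU\in\mathcal U,\ |z|<1).
\end{equation}

Fix $\beta$. By \eqref{eq_normal} and Montel's theorem, the functions
$F_{\beta,L}$ form a normal family on $\mathcal U$. By Lemma
\ref{lem_real} they converge on $\mathcal U\cap\R^4$. An analytic
function on $\mathcal U$ is determined by its values on this set, so all
subsequential limits coincide. Hence $F_{\beta,L}$ converges locally
uniformly on $\mathcal U$ to an analytic function $F_\beta$, which
proves (2).

The functions $F_\beta$ also satisfy \eqref{eq_normal}, and
$a_\beta\le a_1$ for $\beta\ge1$. By Lemma \ref{lem_real} they converge
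on $\mathcal U\cap\R^4$ as $\beta\to\infty$. The same argument proves
(3).
\end{proof}

\appendix

\section{The limits for real coupling constants}\label{app_real}

We include the standard argument for completeness.

\begin{lemma}\label{lem_real}
Let $\bU\in\R^4$ and
$F_{\beta,L}:=-(\beta(2L)^2)^{-1}\log\Tr e^{-\beta\sH}$. Then
$F_\beta:=\lim_{L\to\infty}F_{\beta,L}$ exists for every $\beta>0$, and
$\lim_{\beta\to\infty}F_\beta$ exists.
\end{lemma}

\begin{proof}
We use the gauge \eqref{eq_gauge}, in which the terms of $\sH$ are
$2$-periodic and do not depend on $L$. Constants $a$ below depend only
on $\bt$ and $\bU$. Let $g_{\beta,l}$ be the free energy per site of the
same model on $\{0,\dots,2l-1\}^2$ with open boundary conditions. Then
$|g_{\beta,l}|\le a(1+\beta^{-1})$.

For $L\ge l$, place $\lfloor L/l\rfloor^2$ disjoint copies of this
square in the torus, translated by vectors in $2l\Z^2$. At most $8Ll$
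sites remain uncovered. Delete from $\sH$ all terms which do not belong
to one of the copies. Their total norm is at most $aL^2(1/l+l/L)$, and
after the deletion the trace factorizes over the copies and the
uncovered sites. For self-adjoint $A,A'$ we have
$|\log\Tr e^A-\log\Tr e^{A'}|\le\|A-A'\|$, by the min-max principle.
Therefore
$$
|F_{\beta,L}-g_{\beta,l}|\le a(1+\beta^{-1})
\Big(\frac1l+\frac lL\Big).
$$
Letting $L\to\infty$ and then $l\to\infty$, we see that the upper and
lower limits of $F_{\beta,L}$ agree. We also get
$|F_\beta-g_{\beta,l}|\le a(1+\beta^{-1})/l$. For fixed $l$, as
$\beta\to\infty$, $g_{\beta,l}$ tends to the lowest eigenvalue of the
Hamiltonian of the square divided by $(2l)^2$. So the upper and lower
limits of $F_\beta$ differ by at most $2a/l$, for every $l$.
\end{proof}

\section*{Notation}
\begin{center}\small
\begin{tabular}{l|l|l}
Notation & Description & Section\\
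\hline
$\eps$, $\X$, $\X_e$, $\Lambda$, $I$ & time step, lattices, index sets
 & \ref{sec_formulation}\\
$T_r$, $J$, $d$ & translation, inversion, distance
 & \ref{sec_formulation}\\
$E$, $C$, $V_0$ & hopping matrix, covariance, interaction
 & \ref{sec_formulation}\\
$\|\cdot\|_\ell$, $\|\cdot\|_{\kappa,\ell}$
 & norms of matrices and of polynomials & \ref{sec_general}\\
$\cS$, $\Pi$ & the substitution and the limit of its powers
 & \ref{sec_general}\\
$M$, $m(K)$ & ratio of scales, first moment of a matrix
 & \ref{sec_multi}\\
$Q_j$, $W_j$ & quadratic and higher parts of $V_j$ & \ref{sec_multi}\\
$\rho$, $\varphi_j$, $C_j$ & momentum scale, cut-off, covariance piece
 & \ref{sec_model}
\end{tabular}
\end{center}

\begin{thebibliography}{ABDG}

\bibitem[ABDG]{ABDG} S. Albeverio, L. Borasi, F. C. De Vecchi and
M. Gubinelli, Grassmannian stochastic analysis and the stochastic
quantization of Euclidean fermions, Probab. Theory Related Fields
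{\bf 183} (2022), 909--995.

\bibitem[BP]{BP} J.-B. Bru and W. de Siqueira Pedra, Universal bounds
for large determinants from non-commutative H\"older inequalities in
fermionic constructive quantum field theory, arXiv:1705.11149.

\bibitem[FKT1]{FKT1} J. Feldman, H. Kn\"orrer and E. Trubowitz, A
representation for fermionic correlation functions, Commun. Math. Phys.
{\bf 195} (1998), 465--493.

\bibitem[FKT2]{FKT2} J. Feldman, H. Kn\"orrer and E. Trubowitz,
Fermionic functional integrals and the renormalization group, CRM
Monograph Series {\bf 16}, Amer. Math. Soc., 2002.

\bibitem[FT]{FT} J. Feldman and E. Trubowitz, Perturbation theory for
many fermion systems, Helv. Phys. Acta {\bf 63} (1990), 156--260.

\bibitem[G]{G} A. Giuliani, The ground state construction of the
two-dimensional Hubbard model on the honeycomb lattice,
arXiv:1102.3881.

\bibitem[GM]{GM} A. Giuliani and V. Mastropietro, The two-dimensional
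Hubbard model on the honeycomb lattice, Commun. Math. Phys. {\bf 293}
(2010), 301--346.

\bibitem[K1]{K1} Y. Kashima, Renormalization group analysis of
multi-band many-electron systems at half-filling, J. Math. Sci. Univ.
Tokyo {\bf 23} (2016), 1--288; arXiv:1405.0655.

\bibitem[K2]{K2} Y. Kashima, The zero-temperature limit of the free
energy density in many-electron systems at half-filling,
arXiv:1508.07543.

\bibitem[KMS]{KMS} W. Kroschinsky, D. H. U. Marchetti and M. Salmhofer,
The majorant method for the fermionic effective action,
arXiv:2404.06099.

\bibitem[L]{L} E. H. Lieb, Flux phase of the half-filled band, Phys.
Rev. Lett. {\bf 73} (1994), 2158--2161.

\bibitem[OS]{OS} P. Obernolte and M. Salmhofer, Integrating
Polchinski's equation by convergent binary tree expansions,
arXiv:2606.21644.

\bibitem[PS]{PS} W. Pedra and M. Salmhofer, Determinant bounds and the
Matsubara UV problem of many-fermion systems, Commun. Math. Phys.
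{\bf 282} (2008), 797--818.

\bibitem[S]{S} M. Salmhofer, Clustering of fermionic truncated
expectation values via functional integration, arXiv:0809.3517.

\bibitem[SW]{SW} M. Salmhofer and C. Wieczerkowski, Positivity and
convergence in fermionic quantum field theory, J. Stat. Phys. {\bf 99}
(2000), 557--586.

\bibitem[Su]{Su} L. Susskind, Lattice fermions, Phys. Rev. D {\bf 16}
(1977), 3031--3039.

\bibitem[YL]{YL} C. N. Yang and T. D. Lee, Statistical theory of
equations of state and phase transitions. I. Theory of condensation,
Phys. Rev. {\bf 87} (1952), 404--409.

\end{thebibliography}

\end{document}
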